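\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{{\mathcal K}}
\newcommand{\RD}{{\mathcal R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hell}{\boldsymbol{({\rm H}_\ell)}}
\newcommand{\Hinc}{\boldsymbol{({\rm H}_\uparrow)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the bifurcation phenomenon for the critical $p$-Laplace equation in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the radial solutions of
\[
\begin{cases}
\Delta_p u+\K(|x|)\,u^{q-1}=0,\quad u>0 & \quad |x|<\RD,\\
u=0 & \quad |x|=\RD,
\end{cases}
\]
where $x\in\mathbb R^n$, $q=\frac{np}{n-p}$, and $\K(r)-\K(0)$ behaves like $r^\ell$ near $0$. For $\frac{2n}{n+2}\le p\le2$, Dalbono, Franca and Sfecci proved that every ball carries a solution if $\ell<\frac{n-p}{p-1}$. For $\ell>\frac{n-p}{p-1}$ they found no solution in small balls and, under further hypotheses, two solutions in large ones.

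We give a short proof of their theorems, based on the Pohozaev identity and one pointwise bound. It works for all $1<p<n$, and it removes the conditions at infinity previously imposed on non-monotone weights.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC)}: 35J92; Secondary: 35B33, 35B09, 34B18.\\
\textbf{Keywords:} Critical exponent, $p$-Laplacian, radial solutions, order of flatness, Pohozaev identity, shooting method.

\section{Introduction}

The subject of this note is the Dirichlet problem for the generalized scalar curvature equation,
\begin{equation}\label{problem}
\begin{cases}
\Delta_p u+\K(|x|)\,u^{q-1}=0,\quad u>0 & \quad |x|<\RD,\\
u=0 & \quad |x|=\RD.
\end{cases}
\end{equation}
Here $x\in\mathbb R^n$, $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, and
\[
1<p<n,\qquad q=\frac{np}{n-p}.
\]
The weight $\K$ is positive and continuous on $[0,+\infty[$, and of class $C^1$ on $]0,+\infty[$. By a radial solution of \eqref{problem} we mean, as in \cite{DFS}, a \emph{regular} solution of
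\begin{equation}\label{ode}
(r^{n-1}|u'|^{p-2}u')'+r^{n-1}\K(r)\,u^{q-1}=0,\qquad u(0)=d>0,\quad u'(0)=0,
\end{equation}
whose first zero is $\RD$. We write $N(\RD)$ for the number of these solutions.

The following condition is assumed throughout.
\begin{description}
\item[$\Hell$] $\K(r)=A+Br^\ell+h(r)$, where $A,B,\ell>0$ and $|h(r)|+r|h'(r)|=o(r^\ell)$ as $r\to0$.
\end{description}
The exponent $\ell$ is called the \emph{order of flatness} of $\K$. For the Laplacian, its role was identified by Lin and Lin \cite{LL} and by Bianchi and Egnell \cite{BE}. Their result, as quoted in \cite{DFS}, is the following.

\smallskip
\noindent\textbf{Theorem A.} \emph{Let $p=2$ and assume $\Hell$.
\begin{itemize}
\item[$(i)$] If $\ell<n-2$, then $N(\RD)\ge1$ for all $\RD>0$.
\item[$(ii)$] If $\ell\ge n-2$, then $N(\RD)=0$ for small $\RD$.
\item[$(iii)$] If $n-2\le\ell<n$, then $N(\RD)\ge1$ for large $\RD$.
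\end{itemize}}

Dalbono, Franca and Sfecci \cite{DFS} extended Theorem A to $\frac{2n}{n+2}\le p\le2$, with the threshold
\[
\ell_p^*=\frac{n-p}{p-1},
\]
and discovered a second solution when $\ell>\ell_p^*$. They use the Fowler transformation and the invariant manifolds of the resulting non-autonomous planar system. The restriction on $p$ makes that system $C^1$, and they ask whether it can be lifted.

Our purpose is to prove their theorems by a direct computation on \eqref{ode}. One of the statements involves a global hypothesis:
\begin{description}
\item[$\Hinc$] $\K$ is nondecreasing on $[0,+\infty[$.
\end{description}

\begin{theorem}\label{t1}
Assume $\Hell$.
\begin{itemize}
\item If $\ell<\ell_p^*$, then $N(\RD)\ge1$ for all $\RD>0$.
\item If $\ell\ge\ell_p^*$, then $N(\RD)=0$ for all sufficiently small $\RD$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Assume $\Hell$ with $\ell\ge\ell_p^*$, and $\Hinc$. There is $\RD_0\in{}]0,+\infty[$ such that
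\begin{itemize}
\item $N(\RD)=0$ for $\RD<\RD_0$, and $N(\RD)\ge1$ for $\RD>\RD_0$;
\item if $\ell>\ell_p^*$, then $N(\RD_0)\ge1$, and $N(\RD)\ge2$ for $\RD>\RD_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
Assume $\Hell$ with $\ell_p^*\le\ell\le\frac n{p-1}$. Then the conclusions of Theorem~\ref{t2} hold without $\Hinc$.
\end{theorem}

These statements contain \cite[Theorems 1--3]{DFS} and go further in two respects. They hold for every $1<p<n$. Moreover, Theorem~\ref{t3} asks nothing of $\K$ at infinity. In \cite{DFS} it is required either that $\K(e^t)$ be uniformly continuous for $t\ge0$ with $\K$ between two positive constants, or that $\K(r)\ge\K(\rho_1)$ for some $\rho_1>0$ and all $r\ge\rho_1$.

The substitution $w(x)=u(\lambda^{1/p}x)$ gives at once the eigenvalue form of the results.

\begin{corollary}\label{cor}
Theorems~\ref{t1}--\ref{t3} hold, with $\RD=\lambda^{1/p}$, for the radial solutions of
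\[
\Delta_pw+\lambda\K(\lambda^{1/p}|x|)\,w^{q-1}=0,\quad w>0\quad\text{for }|x|<1,\qquad w=0\quad\text{for }|x|=1.
\]
\end{corollary}

Corollaries 4--6 of \cite{DFS} must be read with this dilated weight, which is the one produced by the change of variable made there. With the weight $\lambda\K(|x|)$, the parameter is removed by multiplying $w$ by $\lambda^{1/(q-p)}$.

\subsection{On the method of proof}

As in \cite{LL,DFS}, we study the first zero $R(d)$ of the solution $u(r;d)$ of \eqref{ode}. We continue $u$ beyond that zero as a $p$-harmonic function. Comparing $R(d)$ with a given radius $r$ then amounts to finding the sign of $u(r;d)$.

The Pohozaev identity, in the form \eqref{poho}, shows that this is the sign of a sum of three terms. Put $\ep=d^{-p/(n-p)}$, fix a small $r$, and let $d\to+\infty$. The first term is positive and of order $\ep^{\ell_p^*}$. The second is nonnegative and $O(\ep^{n/(p-1)})$. The third is negative, and of order $\ep^\ell$ when $\ell<\frac n{p-1}$. Comparing the third term with the first gives
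\[
\begin{cases}
\lim_{d\to+\infty}R(d)=0 & \text{if }\ell<\ell_p^*,\\
\inf_{d>0}R(d)>0 & \text{if }\ell\ge\ell_p^*,\\
\lim_{d\to+\infty}R(d)=+\infty & \text{if }\ell>\ell_p^*.
\end{cases}
\]
Comparing it with the second shows that $R(d)$ is finite for large $d$ when $\ell\le\frac n{p-1}$. All the upper estimates come from one bound on $u$, which follows from the same identity.

The ingredients have a long history. For the radial quasilinear Pohozaev identity see \cite{NS,KNY}; it is also the energy identity of \cite{DFS}. Bounding a shooting solution by the explicit solution of the critical equation is an idea of Atkinson and Peletier \cite{AP}, carried over to the $p$-Laplacian by Knaap and Peletier \cite{KP}. Balancing the terms of the identity is customary in the blow-up analysis of the scalar curvature equation \cite{Li,CL}. Proposition~\ref{cross}$(i)$ is classical \cite{DN,KN,KNY,GMY}, and the divergent integral in Proposition~\ref{cross}$(ii)$ appears, along the stable manifold, in \cite{Fr} and \cite[\S4.2.1]{DFS}. The contribution of this note is to combine these tools at a fixed radius, so that no phase plane analysis is needed. No result from these papers is used without proof.

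In \S\ref{s2} we establish the identity and the pointwise bound, and in \S\ref{s3} the elementary properties of $R(d)$. Large values of $d$ are treated in \S\ref{s4}, and the theorems are deduced in \S\ref{s5}.

\section{Pohozaev identity, notation and preliminaries}\label{s2}

Set
\[
\alpha=\frac{n-p}p,\qquad p'=\frac p{p-1},\qquad \sigma=\ell_p^*,\qquad \nu=\frac n{p-1},
\]
so that $\alpha q=n$, $\alpha p'=\sigma$, $\nu=\sigma+p'$ and $\sigma q=np'=n+\nu$. To the initial value $d$ we attach the length $\ep=d^{-1/\alpha}$, which satisfies
\begin{equation}\label{scale}
d^q\ep^n=1,\qquad d^{-p'}=\ep^\sigma,\qquad d^{\frac{q-p}{p-1}}=\ep^{-p'}.
\end{equation}
The letters $c,C$ denote positive constants independent of $d$ and $r$, and $u_+=\max\{u,0\}$.

As long as $u>0$, problem \eqref{ode} is equivalent to
\begin{equation}\label{int}
u(r)=d-\int_0^r m(s)^{\frac1{p-1}}s^{-\sigma-1}\,ds,\qquad
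m(r)=\int_0^r s^{n-1}\K(s)\,u_+(s)^{q-1}\,ds .
\end{equation}
We use \eqref{int} to define $u=u(r;d)$ for all $r\ge0$. Thus $m$ is positive and nondecreasing for $r>0$, and
\begin{equation}\label{sys}
u'=-m^{\frac1{p-1}}r^{-\sigma-1}<0,\qquad m'=r^{n-1}\K u_+^{q-1}.
\end{equation}
The first lemma is standard; we prove it to make clear that every $p$ is allowed.

\begin{lemma}\label{shoot}
For each $d>0$, equation \eqref{int} has a unique continuous solution on $[0,+\infty[$, and $u(r;d)$ is continuous in $d$. For each $L>0$ there is $\eta(L)\in{}]0,1]$ such that
\begin{equation}\label{core}
u(r;d)\ge d/2\qquad\text{for }0\le r\le\min\{L,\eta(L)\ep\}.
\end{equation}
\end{lemma}

\begin{proof}
The first integrand in \eqref{int} equals
\[
s^{\frac1{p-1}}\Big(\int_0^1t^{n-1}\K(st)\,u_+(st)^{q-1}dt\Big)^{\frac1{p-1}}.
\]
For continuous $u:[0,r_0]\to[d/2,d]$, the inner integral stays in a compact subset of $]0,+\infty[$ and is Lipschitz in $u$. Hence the contraction principle gives a unique solution for small $r_0$. System \eqref{sys} is locally Lipschitz where $r,u,m>0$. Since $u_+\le d$, on $[0,L]$ we have
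\begin{equation}\label{lip}
m\le Cd^{q-1}r^n,\qquad |u'|\le Cd\,\ep^{-p'}r^{\frac1{p-1}},
\end{equation}
with $C$ depending on $L$. So the solution continues uniquely until $u$ vanishes, if it ever does. From then on $u<0$, $m$ is constant, and $u$ is given by a quadrature.

If $d_j\to d>0$, then by \eqref{lip} the functions $u(\cdot\,;d_j)$ are precompact in $C([0,L])$. Every limit point solves \eqref{int}, so uniqueness gives continuity in $d$. Finally, integrating \eqref{lip} yields $u\ge d\,(1-C(r/\ep)^{p'})$ on $[0,L]$, and hence \eqref{core}.
\end{proof}

\begin{lemma}[Pohozaev identity]\label{lpoho}
For all $r>0$,
\begin{equation}\label{poho}
n\,m\,u=\frac n\sigma\,m^{p'}r^{-\sigma}+r^n\K u_+^q-I(r),\qquad
I(r):=\int_0^rs^n\K'(s)\,u_+(s)^q\,ds .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{sys} and $np'=\sigma q$ we get
\begin{align*}
\Big(\frac n\sigma m^{p'}r^{-\sigma}\Big)'&=nmu'-qru'm',\\
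(r^n\K u_+^q)'&=nm'u+qru'm'+r^n\K'u_+^q .
\end{align*}
The sum is $(nmu+I)'$. All the terms of \eqref{poho} tend to $0$ as $r\to0$, since $m=O(r^n)$.
\end{proof}

\begin{lemma}\label{bubble}
If $\K'\ge0$ on $]0,\rho]$, then
\begin{equation}\label{upper}
u_+(r)\le Cd\,(1+r/\ep)^{-\sigma}\qquad\text{for }0\le r\le\rho,
\end{equation}
where $C$ depends only on $n$, $p$ and $A$.
\end{lemma}

\begin{proof}
We work on the subinterval of $]0,\rho]$ where $u>0$, and set $Z=m\,r^{-n}u^{-n/\sigma}$. By \eqref{sys} and \eqref{poho},
\[
\frac{Z'}Z=\frac{r^n\K u^q-nmu+\frac n\sigma m^{p'}r^{-\sigma}}{rmu}=\frac{I(r)}{rmu}\ge0 .
\]
Since $q-1-n/\sigma=1/\alpha$, it follows that $Z\ge Z(0^+)=\frac An d^{1/\alpha}=\frac A{n\ep}$. Using \eqref{sys} again,
\[
(u^{-1/\alpha})'=\frac1\alpha\,(rZ)^{\frac1{p-1}}\ge\frac1\alpha\Big(\frac{Ar}{n\ep}\Big)^{\frac1{p-1}}.
\]
Integrating from $0$, where $u^{-1/\alpha}=\ep$, we obtain
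\[
u(r)\le d\,\big(1+\kappa\,(r/\ep)^{p'}\big)^{-\alpha},\qquad \kappa=\frac1\sigma\Big(\frac An\Big)^{\frac1{p-1}}.
\]
This implies \eqref{upper}, because $\alpha p'=\sigma$.
\end{proof}

\section{First properties of the function $\boldsymbol{R(d)}$}\label{s3}

Let $R(d)$ be the unique zero of the strictly decreasing function $u(\cdot\,;d)$, with $R(d)=+\infty$ if there is none. Then $N(\RD)$ is the number of solutions $d$ of $R(d)=\RD$, and
\begin{equation}\label{sign}
R(d)>r\iff u(r;d)>0,\qquad\quad R(d)<r\iff u(r;d)<0 .
\end{equation}

\begin{proposition}\label{cont}
The function $R:{}]0,+\infty[{}\to{}]0,+\infty]$ is continuous, and $R(d)\to+\infty$ as $d\to0$.
\end{proposition}

\begin{proof}
By \eqref{sign} and Lemma~\ref{shoot}, the sets $\{R>r\}$ and $\{R<r\}$ are open. Given $L$, for small $d$ we have $\eta(L)\ep\ge L$, so $R(d)>L$ by \eqref{core}.
\end{proof}

\section{The behaviour of $\boldsymbol{R(d)}$ for $\boldsymbol d$ large}\label{s4}

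By $\Hell$ we can fix $\delta>0$ such that
\begin{equation}\label{delta}
\tfrac12B\ell\,r^{\ell-1}\le\K'(r)\le2B\ell\,r^{\ell-1}\qquad\text{for }0<r\le\delta .
\end{equation}
We first estimate the terms of \eqref{poho}. Recall that $d\to+\infty$ means $\ep\to0$.

\begin{lemma}\label{sizes}
Let $L\ge\delta$, and let $0<k\le\ell$ with $k<\nu$. There are $c,C$, depending on $L$ and $k$, such that for $\ep\le\delta$ and $\ep\le r\le L$,
\begin{equation}\label{est}
\frac cd\le m(r)\le\frac Cd,\qquad r^n\K(r)u_+(r)^q\le C\Big(\frac\ep r\Big)^{\nu},\qquad |I(r)|\le C\ep^k .
\end{equation}
If also $r\le\delta$, then $I(r)\ge c\,\ep^\ell$.
\end{lemma}

\begin{proof}
The bound \eqref{upper} holds on $[0,\delta]$. It extends to $[0,L]$ with $C$ replaced by $C(L/\delta)^\sigma$, because $u_+(r)\le u_+(\delta)$ for $r\ge\delta$. Together with \eqref{scale} and $\sigma q=n+\nu$, it gives the second estimate in \eqref{est}. Moreover $|\K'(s)|\le Cs^{k-1}$ on $]0,L]$, so the substitution $s=\ep t$ gives
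\begin{align*}
m(r)&\le Cd^{q-1}\ep^n\int_0^\infty\frac{t^{n-1}\,dt}{(1+t)^{n+p'}}\le\frac Cd,\\
|I(r)|&\le Cd^q\ep^{n+k}\int_0^\infty\frac{t^{n+k-1}\,dt}{(1+t)^{n+\nu}}\le C\ep^k .
\end{align*}
For the lower bounds we keep only the interval $[0,\eta(\delta)\ep]$, where $u\ge d/2$ by \eqref{core}. This gives $m(r)\ge c\,d^{q-1}\ep^n=c/d$. If $r\le\delta$, then \eqref{delta} gives in the same way $I(r)\ge c\,d^q\ep^{n+\ell}=c\,\ep^\ell$.
\end{proof}

Since $d^{-p'}=\ep^\sigma$, the term $\frac n\sigma m^{p'}r^{-\sigma}$ in \eqref{poho} lies between two positive multiples of $(\ep/r)^\sigma$ in the range of Lemma~\ref{sizes}.

\subsection{The case $\boldsymbol{\ell<\ell_p^*}$}

\begin{proposition}\label{sub}
If $\ell<\sigma$, then $R(d)\to0$ as $d\to+\infty$.
\end{proposition}

\begin{proof}
Fix $r\in{}]0,\delta]$. For $\ep\le r$, \eqref{poho} and Lemma~\ref{sizes} give
\[
n\,m(r)u(r)\le C(\ep/r)^\sigma+C(\ep/r)^\nu-c\,\ep^\ell .
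\]
As $\ell<\sigma<\nu$, the right-hand side is negative for small $\ep$. By \eqref{sign}, $R(d)<r$ for large $d$.
\end{proof}

\subsection{The case $\boldsymbol{\ell\ge\ell_p^*}$}

\begin{proposition}\label{super}
If $\ell\ge\sigma$, then $\inf_{d>0}R(d)>0$. If $\ell>\sigma$, then $R(d)\to+\infty$ as $d\to+\infty$.
\end{proposition}

\begin{proof}
In the range of Lemma~\ref{sizes}, \eqref{poho} gives
\begin{equation}\label{below}
n\,m(r)u(r)\ge c\,(\ep/r)^\sigma-C\ep^k .
\end{equation}
Take $L=\delta$ and $k=\sigma$, and choose $r_1\in{}]0,\delta]$ with $c\,r_1^{-\sigma}>C$. If $\ep\le r_1$, then $u(r_1)>0$ by \eqref{below}, so $R(d)>r_1$. If $\ep>r_1$, then $R(d)>\eta(\delta)r_1$ by \eqref{core}. This proves the first claim.

If $\ell>\sigma$, take $\sigma<k<\min\{\ell,\nu\}$ and any $L\ge\delta$. At $r=L$ the right-hand side of \eqref{below} is positive for small $\ep$. Hence $R(d)>L$ for large $d$.
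\end{proof}

\subsubsection{Existence of solutions with a zero}

It remains to show that $R$ is not identically $+\infty$. This is the only use of $\Hinc$ and of the bound $\ell\le\nu$.

\begin{proposition}\label{cross}
$(i)$ If $\Hinc$ holds, then $R(d)<+\infty$ for all $d>0$.

\noindent
$(ii)$ If $\ell\le\nu$, then $R(d)<+\infty$ for all large $d$.
\end{proposition}

\begin{proof}
Suppose that $R(d)=+\infty$. Since $u>0$ and $m$ is nondecreasing,
\begin{equation}\label{tail}
u(r)\ge\int_r^\infty m(s)^{\frac1{p-1}}s^{-\sigma-1}ds\ge\frac1\sigma\,m(r)^{\frac1{p-1}}r^{-\sigma}\qquad\text{for all }r>0.
\end{equation}
Multiplying by $nm(r)$ and comparing with \eqref{poho}, we find
\begin{equation}\label{key}
I(r)\le r^n\K(r)u(r)^q\qquad\text{for all }r>0 .
\end{equation}

$(i)$ Under $\Hinc$, Lemma~\ref{bubble} applies for every $\rho$. Hence $r^\sigma u$ is bounded, and so is $m$ by \eqref{tail}. On the other hand, for $r\ge\delta$, \eqref{key} gives
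\[
d\,r\,m'(r)\ge r\,u(r)\,m'(r)=r^n\K(r)u(r)^q\ge I(r)\ge I(\delta)>0 .
\]
Thus $m(r)\to+\infty$, a contradiction.

$(ii)$ Let $\ep<\delta$. For $\ep\le s\le\delta$, \eqref{tail} and $m(s)\ge c/d$ give $s^nu(s)^q\ge c\,(\ep/s)^\nu$. By \eqref{delta}, \eqref{key} and \eqref{est},
\[
c\,\ep^\nu\int_\ep^\delta s^{\ell-\nu-1}ds\le I(\delta)\le\delta^n\K(\delta)u(\delta)^q\le C\ep^\nu .
\]
Since $\ell\le\nu$, the integral tends to $+\infty$ as $\ep\to0$. So the inequality fails for large $d$.
\end{proof}

\section{Proof of the main results}\label{s5}

By Proposition~\ref{cont}, the intermediate value theorem applies to $R$, and $R(d)\to+\infty$ as $d\to0$. Put $\RD_0=\inf_{d>0}R(d)$.

\begin{proof}[Proof of Theorem~\ref{t1}]
If $\ell<\ell_p^*$, then $R(d)\to0$ as $d\to+\infty$ by Proposition~\ref{sub}, so $R$ takes every positive value. If $\ell\ge\ell_p^*$, then $\RD_0>0$ by Proposition~\ref{super}, and $N(\RD)=0$ for $\RD<\RD_0$.
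\end{proof}

\begin{proof}[Proof of Theorems~\ref{t2} and~\ref{t3}]
Propositions~\ref{super} and~\ref{cross} give $0<\RD_0<+\infty$, and $N(\RD)=0$ for $\RD<\RD_0$ by definition. Given $\RD>\RD_0$, choose $d_0$ with $R(d_0)<\RD$. Then $R$ takes the value $\RD$ in $]0,d_0[$.

If $\ell>\ell_p^*$, then $R(d)\to+\infty$ also as $d\to+\infty$, by Proposition~\ref{super}. Hence $R$ takes the value $\RD$ again in $]d_0,+\infty[$, and $N(\RD)\ge2$. Moreover, the nonempty set $\{R\le\RD_0+1\}$ is compact in $]0,+\infty[$. So the infimum $\RD_0$ is attained, and $N(\RD_0)\ge1$.
\end{proof}

\end{document}
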